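\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KS}{\mathit{KS}}
\newcommand{\HSS}{\widehat{\mathit{SS}}}
\newcommand{\GS}{\mathit{GS}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\alt}{alt}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\textbf{Critical subgraphs of Kneser and Schrijver signed graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuffner, Naserasr, Wang, Yu, Zhou and Zhu proved that the Kneser signed graph $\KS(n,k)$ has balanced chromatic number $n-k+1$, and that the alternating signed $k$-sets, taken up to sign, induce a vertex-critical subgraph. For all $n\ge k\ge1$ we describe an edge-critical spanning subgraph of their graph with the same balanced chromatic number.
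We then extend their theorem to all matroids. The signed graph of a circuit signature has balanced chromatic number equal to the nullity of the matroid if and only if the signature is an oriented matroid, and its critical edges then come exactly from the modular pairs.
It follows that the smallest induced subgraphs of $\KS(n,k)$ that need $n-k+1$ colours correspond, up to switching, to the uniform oriented matroids of rank $k-1$ on $[n]$.
\end{abstract}

\section{Introduction}

In a \emph{signed graph} $(G,\sigma)$ each edge $e$ of the graph $G$ carries a sign $\sigma(e)\in\{+1,-1\}$. Our graphs are finite and have no loops. Two vertices may be joined by one edge of each sign, and these edges form a cycle of length two. A cycle is \emph{negative} if it has an odd number of negative edges. To \emph{switch} a vertex is to reverse the signs of all edges incident with it.

\begin{definition}
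A set of vertices of $(G,\sigma)$ is \emph{balanced} if it induces no negative cycle. A \emph{balanced $p$-colouring} is a partition of the vertices into at most $p$ balanced sets, and the \emph{balanced chromatic number} $\chi_b(G,\sigma)$ is the least $p$ for which one exists.
\end{definition}

By a theorem of Harary~\cite{Harary}, a set is balanced exactly when some switching makes all its edges positive. The parameter $\chi_b$ goes back to Zaslavsky~\cite{Zas82,Zas87}. A vertex or an edge is \emph{critical} if its deletion lowers $\chi_b$. A signed graph is \emph{vertex-critical} if all its vertices are critical, and \emph{edge-critical} if every proper subgraph has smaller $\chi_b$.

For ordinary graphs, Lov\'asz~\cite{Lovasz} showed that the Kneser graph $K(n,k)$ has chromatic number $n-2k+2$. Schrijver~\cite{Schrijver} found a vertex-critical subgraph $S(n,k)$ with the same chromatic number. Kaiser and Stehl\'ik completed this sequence with an explicit edge-critical subgraph $\mathit{XG}(n,k)$ of $S(n,k)$, first for $k=2$~\cite{KS20} and then for all $k$~\cite{KS22}. Simonyi and Tardos~\cite{ST20} gave a necessary condition for an edge of $S(n,k)$ to be critical, and a full characterization in the $4$-chromatic case.

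The first two steps of this sequence have signed analogues, due to Kuffner, Naserasr, Wang, Yu, Zhou and Zhu~\cite{KNWYZZ}. Let $1\le k\le n$ and $\pm[n]=\{\pm1,\ldots,\pm n\}$. A \emph{signed set} is a set $X\subseteq\pm[n]$ with $X\cap(-X)=\varnothing$. The \emph{position} of an element $x$ is $|x|$, and the \emph{support} $\ul X$ is the set of positions of the elements of $X$. We always list the elements of a signed set by increasing position. The set is \emph{alternating} if consecutive elements have opposite signs, and $\A(n,k)$ denotes the family of alternating signed $k$-sets. Two signed sets $X,Y$ are \emph{compatible} if $X\cup Y$ is a signed set.

\begin{definition}
The \emph{Kneser signed graph} $\KS(n,k)$ has the signed $k$-sets as its vertices. Distinct vertices $A,B$ are joined by a positive edge if $A$ is compatible with $B$, and by a negative edge if $A$ is compatible with $-B$.

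For a family $\F=-\F$ of nonempty signed sets, $G(\F)$ is the signed graph defined by the same rule on those members of $\F$ whose first element is positive. The \emph{Schrijver signed graph} is $\HSS(n,k)=G(\A(n,k))$.
\end{definition}

Using $-A$ in place of a vertex $A$ of $G(\F)$ has the effect of switching that vertex, so the choice of representatives is immaterial.

\begin{theorem}[\cite{KNWYZZ}]\label{thm:source}
For $n\ge k\ge1$ we have $\chi_b(\KS(n,k))=\chi_b(\HSS(n,k))=n-k+1$, and $\HSS(n,k)$ is vertex-critical.
\end{theorem}

In this paper we take the third step. The \emph{blocks} of a signed set $Y$ are its maximal runs of consecutive elements of equal sign, and $\alt(Y)$ is the number of blocks. When $\alt(Y)\ge k$, let $\mu(Y)$ consist of the first element of each of the first $k$ blocks. This is the alternating $k$-set obtained by reading $Y$ greedily from the left. Note that $\mu(-Y)=-\mu(Y)$.

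\begin{definition}\label{def:greedy}
For distinct compatible $A,B\in\A(n,k)$, write $A\to B$ if $\mu(A\cup B)=A$. Write $A\sim B$ if $A\to B$ or $B\to A$. The \emph{greedy Schrijver signed graph} $\GS(n,k)$ is the spanning subgraph of $\HSS(n,k)$ in which $A,B$ are joined by a positive edge if $A\sim B$, and by a negative edge if $A\sim-B$.
\end{definition}

For example, $\{1,-2,4\}\to\{-3,4,-6\}$, since the union has blocks $\{1\}$, $\{-2,-3\}$, $\{4\}$, $\{-6\}$. The positive edge of $\HSS(4,2)$ between $\{1,-4\}$ and $\{2,-3\}$ is not kept, since the greedy choice from their union is $\{1,-3\}$.

\begin{theorem}\label{thm:main}
For all integers $n\ge k\ge1$,
\[
\chi_b(\GS(n,k))=n-k+1,
\]
and $\GS(n,k)$ is edge-critical.
\end{theorem}

For fixed $k$ and $n\to\infty$, the proportion of the edges of $\HSS(n,k)$ that remain in $\GS(n,k)$ tends to $F_{k+2}/\binom{2k}{k}$, where $F_1=F_2=1,F_3=2,\ldots$ are the Fibonacci numbers (Proposition~\ref{prop:count}).

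An edge-critical subgraph of $\KS(n,k)$ can also be read off from~\cite{KS22}. For $n>k$, label the ground set of $\mathit{XG}(2n-1,k)$ by $1,-1,2,-2,\ldots,n$, make all edges negative, and use $\chi_b(G,-)=\lceil\chi(G)/2\rceil$ (see~\cite{KNWYZZ}). For fixed $k$ this subgraph has $(2^k+o(1))\binom nk$ vertices. The graph $\GS(n,k)$ has $\binom nk$ vertices, which is the least possible by Corollary~\ref{cor:smallest} below.

Our second result determines which other families can replace the alternating one. Let $M$ be a matroid on $[n]$ with rank function $r$. The \emph{nullity} of $U\subseteq[n]$ is $\nu(U)=|U|-r(U)$, and $\nu(M)=\nu([n])$. Two circuits form a \emph{modular pair} if their union has nullity two.

\begin{definition}
A \emph{circuit signature} of $M$ is a family $\C$ obtained by choosing, for each circuit of $M$, two opposite signed sets with that circuit as support. It is an \emph{orientation} of $M$ if it is the family of signed circuits of an oriented matroid, that is, if the following holds for all $X,X'\in\C$ with $X\ne-X'$.
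\begin{itemize}
\item[\textup{(E)}] Whenever $e\in X$ and $-e\in X'$, some $Z\in\C$ satisfies $Z\subseteq(X\cup X')\setminus\{e,-e\}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:matroid}
Let $\C$ be a circuit signature of a matroid $M$ with $\nu(M)\ge1$. Then
\[
\chi_b(G(\C))\le\nu(M),
\]
with equality if and only if $\C$ is an orientation. In the case of equality, $G(\C)$ is vertex-critical, and an edge is critical if and only if the supports of its ends form a modular pair.
\end{theorem}

The family $\A(n,k)$ is the orientation of the uniform matroid of rank $k-1$ given by $n$ points on the moment curve~\cite{BLSWZ}. Thus Theorem~\ref{thm:matroid} contains the assertions of Theorem~\ref{thm:source} about $\HSS(n,k)$. For uniform matroids it gives the following classification.

\begin{corollary}\label{cor:smallest}
Every subgraph of $\KS(n,k)$ with balanced chromatic number $n-k+1$ has at least $\binom nk$ vertices. A set $V$ of exactly $\binom nk$ vertices induces such a subgraph if and only if $V\cup\{-A:A\in V\}$ is an orientation of the uniform matroid of rank $k-1$ on $[n]$. In each of these induced subgraphs, and in particular in $\HSS(n,k)$, an edge $AB$ is critical if and only if $|\ul A\cup\ul B|=k+1$.
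\end{corollary}

The lower bound in Theorem~\ref{thm:main} uses Tucker's lemma in the manner of Matou\v{s}ek~\cite{Mat04}, with the labelling by alternation used by Ziegler~\cite{Ziegler} and Meunier~\cite{Meunier}. The main work is the colouring that remains possible after an edge is deleted. The lower bound in Theorem~\ref{thm:matroid} is a Borsuk--Ulam argument on the sphere of an oriented matroid; see \v{Z}ivaljevi\'c~\cite{Ziv} for Ky Fan's theorem in this setting. Its converse rests on Las Vergnas' modular elimination theorem. A different characterization of oriented matroids by graphs, in terms of paths, was given by Knauer, Montellano-Ballesteros and Strausz~\cite{KMS}.

\section{Balanced colouring of greedy Schrijver signed graphs}

For every position $i$, the vertices of $\KS(n,k)$ or of $G(\F)$ whose support contains $i$ form a balanced set. After those containing $-i$ are switched, they are all represented by sets containing $+i$, and so no negative edge joins two of them. We call this set the \emph{star} of $i$. In $\KS(n,k)$ any $n-k+1$ stars cover all vertices, which gives the upper bound in Theorem~\ref{thm:main}.

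We shall describe colourings by labels. An edge $AB$ of $G(\F)$ with sign $\sigma$ \emph{represents} the two compatible pairs $\{A,\sigma B\}$ and $\{-A,-\sigma B\}$. The edges of $\GS(n,k)$ represent exactly the pairs $\{X,X'\}$ with $X\sim X'$. A map $\lambda$ from signed sets to integers is \emph{odd} if $\lambda(-X)=-\lambda(X)$. The next lemma restates Zaslavsky's zero-free colouring~\cite{Zas82}.

\begin{lemma}\label{lem:labels}
A spanning subgraph $H$ of $G(\F)$ has a balanced $p$-colouring if and only if there is an odd map $\lambda:\F\to\pm[p]$ such that $\lambda(X)\ne-\lambda(X')$ for every pair $\{X,X'\}$ represented by an edge of $H$.
\end{lemma}

\begin{proof}
An odd map is determined by the colour $f(A)=|\lambda(A)|$ and the sign $s(A)$ of $\lambda(A)$ at each vertex $A$, and these can be chosen freely. For an edge $AB$ of sign $\sigma$, the equality $\lambda(A)=-\lambda(\sigma B)$ holds exactly when $f(A)=f(B)$ and $s(A)\sigma s(B)=-1$. So the condition says that switching the vertices with $s(A)=-1$ makes every colour class positive.
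\end{proof}

We need three properties of the greedy choice.

\begin{lemma}\label{lem:greedy}
Let $Y$ and $Y'$ be signed sets with at least $k$ blocks.
\begin{itemize}
\item[\textup{(a)}] If $X\subseteq Y$ is an alternating $k$-set, then for every $i$ the $i$th position of $\mu(Y)$ is at most the $i$th position of $X$.
\item[\textup{(b)}] If $\mu(Y)\subseteq Y'\subseteq Y$, then $\mu(Y')=\mu(Y)$.
\item[\textup{(c)}] If $Y$ and $Y'$ have the same elements in positions less than $t$, then so do $\mu(Y)$ and $\mu(Y')$.
\end{itemize}
\end{lemma}

\begin{proof}
The elements of $X$ lie in distinct blocks of $Y$, so the $i$th of them lies in the $i$th block or a later one. This proves (a). For (b), apply (a) to $\mu(Y')\subseteq Y$ and to $\mu(Y)\subseteq Y'$. The two sets have the same support, and both are contained in $Y$. Finally, whether an element begins one of the first $k$ blocks depends only on that element and those before it, which gives (c).
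\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The lower bound comes from the octahedral form of Tucker's lemma; see~\cite{Mat04,Ziegler}.

\begin{theorem}\label{thm:Tucker}
Let $\Lambda$ be an odd map from the nonempty signed subsets of $\pm[n]$ to $\pm[q]$. If $\Lambda(Y')\ne-\Lambda(Y)$ whenever $Y'\subseteq Y$, then $q\ge n$.
\end{theorem}

\begin{proof}[Proof of the lower bound for Theorem~\ref{thm:main}]
Suppose $\GS(n,k)$ has a balanced $p$-colouring, and take $\lambda:\A(n,k)\to\pm[p]$ from Lemma~\ref{lem:labels}. Let $Y$ be a nonempty signed set. If $\alt(Y)<k$, let $\Lambda(Y)$ have absolute value $\alt(Y)$ and the sign of the first element of $Y$. Otherwise let $\Lambda(Y)$ have absolute value $k-1+|\lambda(\mu(Y))|$ and the sign of $\lambda(\mu(Y))$. This map is odd.

Suppose $Y'\subseteq Y$ and $|\Lambda(Y')|=|\Lambda(Y)|$. If this value is less than $k$, then $Y'$ has as many blocks as $Y$. It therefore meets every block of $Y$, and the two first elements have the same sign. Otherwise Lemma~\ref{lem:greedy}(b) gives $\mu(\mu(Y)\cup\mu(Y'))=\mu(Y)$. Hence $\mu(Y)=\mu(Y')$ or $\mu(Y)\to\mu(Y')$, and their labels under $\lambda$ are not opposite. In both cases $\Lambda(Y')=\Lambda(Y)$. Theorem~\ref{thm:Tucker} now gives $k-1+p\ge n$.
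\end{proof}

We turn to criticality. Fix $A,B\in\A(n,k)$ with $A\to B$. Put $Y=A\cup B$ and $W=\ul Y$, and write
\[
\ul A=\{a_1<\cdots<a_k\},\qquad A\setminus B=\{e_1,\ldots,e_m\},\quad |e_1|<\cdots<|e_m|.
\]
The $e_j$ are signed elements, and $W$ is the disjoint union of $\ul B$ and $\{|e_1|,\ldots,|e_m|\}$. We move from $B$ to $A$ by offering these elements to the greedy choice one at a time. For $0\le j\le m$ let
\[
Y_j=B\cup\{e_1,\ldots,e_j\},\qquad B_j=\mu(Y_j).
\]
Thus $B_0=B$ and $B_m=A$. Since $Y_{j-1}=Y\setminus\{e_j,\ldots,e_m\}$, Lemma~\ref{lem:greedy}(c) shows that for $1\le j\le m$,
\begin{equation}\label{eq:prefix}
\text{$B_{j-1}$ agrees with $A$ in positions less than $|e_j|$, and $|e_j|\notin\ul{B_{j-1}}$.}
\end{equation}
It follows that $e_j\in B_j$, whereas $e_j\notin B_i$ for $i<j$. As every $B_j$ is contained in $Y$, the sets $\pm B_0,\ldots,\pm B_m$ are all distinct.

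\begin{lemma}\label{lem:direction}
If $X\in\A(n,k)$ contains $e_j$ and $X\sim B_{j-1}$, then $X\to B_{j-1}$.
\end{lemma}

\begin{proof}
Let $|e_j|=a_t$. By~\eqref{eq:prefix}, the set $X\cup B_{j-1}$ contains the first $t$ elements of $A$, so its $t$th block begins in a position at most $a_t$. Again by~\eqref{eq:prefix}, the $t$th position of $B_{j-1}$ is greater than $a_t$. Hence $\mu(X\cup B_{j-1})\ne B_{j-1}$.
\end{proof}

We intend to give $B_{j-1}$ the label $-e_j$ and to label every other set by one of its own elements. This adapts the familiar way of mapping a flag sphere onto a cross-polytope, in which one fixes a simplex and sends each further vertex opposite to a vertex of the simplex that it is not adjacent to. The following lemma shows that a label is always available.

\begin{lemma}\label{lem:key}
Let $X\in\A(n,k)$ satisfy $\ul X\subseteq W$ and $X\notin\{\pm B_0,\ldots,\pm B_m\}$. Then there are $j\in[m]$ and $\eps\in\{+1,-1\}$ such that $e_j\in\eps X$ and $\eps X\not\sim B_{j-1}$.
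\end{lemma}

\begin{proof}
Suppose instead that for all $j$ and $\eps$,
\begin{equation}\label{eq:blocked}
e_j\in\eps X\quad\Longrightarrow\quad \eps X\sim B_{j-1}.
\end{equation}
Write $\ul X=\{x_1<\cdots<x_k\}$.

We first show that $X$ uses at most one position from each of the first $k$ blocks of $Y$. Since $A$ and $B$ alternate, a block contains at most one element of each. Suppose the $s$th block has two elements, where $s\le k$. Its first element belongs to $\mu(Y)=A$, so the block is $\{e_i,b\}$ for some $i$ and some $b\in B$ with $|e_i|<|b|$. The set $Y_{i-1}$ agrees with $Y$ before position $|e_i|$, and its next element is $b$, which has the same sign as $e_i$. Thus $b$ begins the $s$th block of $Y_{i-1}$, and $b\in B_{i-1}$. The positions $|e_i|$ and $|b|$ are consecutive in $W$. If $X$ used both, they would have opposite signs in $X$, and $\eps X$ would contain $e_i$ and $-b$ for some $\eps$. Then $\eps X$ would not be compatible with $B_{i-1}$, contrary to~\eqref{eq:blocked}.

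The positions of $W$ below $a_i$ are those of the first $i-1$ blocks of $Y$. Consequently
\begin{equation}\label{eq:lower}
x_i\ge a_i\qquad\text{for all } i\in[k].
\end{equation}

Since $X\ne\pm B$, we have $\ul X\ne\ul B$, so there is a largest $j$ with $|e_j|\in\ul X$. Our assumptions are unchanged when $X$ is replaced by $-X$, so we may assume $e_j\in X$. Let $|e_j|=a_t$. By~\eqref{eq:blocked} and Lemma~\ref{lem:direction}, $X\to B_{j-1}$. Lemma~\ref{lem:greedy}(a) and~\eqref{eq:prefix} then give $x_i\le a_i$ for $i<t$. Together with~\eqref{eq:lower} and $a_t\in\ul X$, this yields $x_i=a_i$ for all $i\le t$. Both $X$ and $A$ alternate and contain $e_j$, so their first $t$ elements coincide. In particular $e_1,\ldots,e_j\in X$.

Now apply~\eqref{eq:blocked} and Lemma~\ref{lem:direction} to $e_1$. We obtain $X\to B$, so $X\cup B$ is a signed set. It contains $Y_j$, and by the choice of $j$ it has the same support as $Y_j$. Therefore $X=\mu(X\cup B)=\mu(Y_j)=B_j$, a contradiction.
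\end{proof}

\begin{proof}[Proof of criticality for Theorem~\ref{thm:main}]
If the vertex with support $S$ is deleted, the $n-k$ stars of the positions outside $S$ cover what remains. It thus suffices to treat the deletion of an edge. Every edge represents the pairs $\{A,B\}$ and $\{-A,-B\}$ for some $A\to B$, and we keep the notation introduced above. Define $\lambda$ on $\A(n,k)$ as follows.
\begin{itemize}
\item[(i)] If $\ul X\not\subseteq W$, let $\lambda(X)$ be the first element of $X$ whose position is outside $W$.
\item[(ii)] For $\eps=\pm1$ and $j\in[m]$, let $\lambda(\eps B_{j-1})=-\eps e_j$ and $\lambda(\eps A)=\eps e_1$.
\item[(iii)] For any other $X$, take the least $j$ supplied by Lemma~\ref{lem:key}, with its sign $\eps$, and let $\lambda(X)=\eps e_j$.
\end{itemize}
The map $\lambda$ is odd, and the absolute values of its labels lie in the set $[n]\setminus\ul B$ of size $n-k$. Moreover $\lambda(X)\in X$ unless $X$ is one of $\pm B_0,\ldots,\pm B_{m-1}$.

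Suppose $X\sim X'$ and $\lambda(X)=-\lambda(X')$. The two sets are compatible, so they cannot both contain their labels. After exchanging them and negating both if necessary, we have $X'=B_{j-1}$ for some $j\in[m]$, and $\lambda(X)=e_j$. Rule (i) never assigns $e_j$, and rule (iii) assigns it only when $X\not\sim B_{j-1}$. So rule (ii) applies to $X$. As $-B_{j-1}$ is not compatible with $B_{j-1}$, the only possibility is $j=1$ and $X=A$, in which case $X'=B$.

Thus opposite labels occur only on the two pairs represented by the chosen edge. By Lemma~\ref{lem:labels}, deleting that edge leaves a graph with a balanced $(n-k)$-colouring.
\end{proof}

\subsection{The number of edges}

Two vertices of $\HSS(n,k)$ with disjoint supports are joined by two edges. For fixed $k$, the graph $\HSS(n,k)$ therefore has $\binom{2k}{k}\binom{n}{2k}+O(n^{2k-1})$ edges.

\begin{proposition}\label{prop:count}
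The number of edges of $\GS(n,k)$ is
\[
\sum_{m=1}^{k}\binom{n}{k+m}\sum_{t=0}^{m}\binom{k-\lceil t/2\rceil}{\lfloor t/2\rfloor}\binom{k-t}{m-t}.
\]
For fixed $k$ this is $F_{k+2}\binom{n}{2k}+O(n^{2k-1})$.
\end{proposition}

\begin{proof}
The edges correspond bijectively to the pairs $A\to B$ in which the first element of $A$ is positive. Fix the support of $Y=A\cup B$, of size $k+m$. Suppose $t$ elements of $B$ lie beyond the $k$th block of $Y$. Each of them is a block by itself. Let the other elements of $B$ lie in the blocks numbered $\beta_1<\cdots<\beta_{k-t}$. Then $B$ alternates exactly when every $\beta_i-i$ has the parity of $t$. These differences form a weakly increasing sequence of length $k-t$ in $\{0,\ldots,t\}$, so there are
\[
\binom{k-t+\lfloor t/2\rfloor}{\lfloor t/2\rfloor}=\binom{k-\lceil t/2\rceil}{\lfloor t/2\rfloor}
\]
choices. Exactly $m-t$ of these $k-t$ blocks have two elements. Each choice of those blocks determines one pair $A\to B$, which proves the formula.

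For $m=k$, the even values of $t$ contribute $\sum_u\binom{k-u}{u}=F_{k+1}$ to the inner sum, and the odd values contribute $\sum_u\binom{k-1-u}{u}=F_k$.
\end{proof}

No subgraph can improve on this by more than a factor depending on $k$.

\begin{proposition}\label{prop:sparse}
Choose an integer $w\ge2k$ with $w-k>2^{k-1}k\ln(2w)$. For $n\ge w$, every subgraph $H$ of $\KS(n,k)$ with $\chi_b(H)=n-k+1$ has at least $\binom{n}{2k}/\binom{w}{2k}$ edges.
\end{proposition}

\begin{proof}
We claim that every $w$-set $W\subseteq[n]$ contains two disjoint supports of adjacent vertices of $H$. Suppose $W$ does not. For a signed set $T$ with support $W$, the vertices of $H$ contained in $T$ or in $-T$ then form a balanced set, as one sees by switching those in $-T$. Choose $w-k$ such sets $T$ uniformly and independently. The expected number of vertices with support in $W$ that remain uncovered is at most $(2w)^k(1-2^{1-k})^{w-k}<1$, so some choice covers them all. Adding the $n-w$ stars of the positions outside $W$ gives $\chi_b(H)\le n-k$, a contradiction.

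An edge whose ends have disjoint supports serves $\binom{n-2k}{w-2k}$ sets $W$. The number of such edges is thus at least $\binom nw/\binom{n-2k}{w-2k}=\binom{n}{2k}/\binom{w}{2k}$.
\end{proof}

\section{Signed graphs of matroids}

Let $\C$ be a circuit signature of a matroid $M$ on $[n]$, and put $\nu=\nu(M)\ge1$. For $U\subseteq[n]$, let $G_U$ be the subgraph of $G(\C)$ induced by the vertices with support contained in $U$.

\begin{lemma}\label{lem:cover}
The vertices of $G(\C)$ outside $G_U$ can be covered by $\nu-\nu(U)$ balanced sets.
\end{lemma}

\begin{proof}
Extend a basis of $U$ to a basis $I$ of $M$, and let $D=[n]\setminus(U\cup I)$. Then $|D|=\nu-\nu(U)$ and $\nu(U\cup I)=\nu(U)$. Adding to $U$ a circuit not contained in it raises the nullity. Such a circuit therefore cannot lie in $U\cup I$, and so it meets $D$. The stars of the positions in $D$ form the required cover.
\end{proof}

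We use two results on oriented matroids. The first is due to Las Vergnas~\cite[Theorem~3.6.1]{BLSWZ}; see also~\cite{Delucchi}.

\begin{theorem}\label{thm:modular}
A circuit signature is an orientation if \textup{(E)} holds for all $X,X'$ whose supports form a modular pair.
\end{theorem}

A \emph{vector} of an orientation $\C$ is a signed set that is a union of members of $\C$. This agrees with the usual definition~\cite[Proposition~3.7.2]{BLSWZ}. The second result is the sphericity theorem of Folkman and Lawrence~\cite{FL}, in the form of~\cite[Theorems~4.1.14 and~4.3.3]{BLSWZ} applied to the dual oriented matroid.

\begin{theorem}\label{thm:sphere}
If $\C$ is an orientation, its nonempty vectors, ordered by inclusion, form the face poset of a regular cell decomposition of $S^{\nu-1}$. The cell of a vector $Y$ has dimension $\nu(\ul Y)-1$.
\end{theorem}

Let $\C$ be an orientation and let $\prec$ be a linear order on the circuits of $M$. For a nonempty vector $Y$, let $\mu_\prec(Y)$ be the member of $\C$ contained in $Y$ whose support comes first. Let $G_\prec$ be the spanning subgraph of $G(\C)$ whose edges represent the pairs $\{X,X'\}$ with $\mu_\prec(X\cup X')\in\{X,X'\}$. This is the standard pulling construction, applied to the cells of Theorem~\ref{thm:sphere}.

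\begin{proposition}\label{prop:pulling}
For every orientation $\C$ and every order $\prec$, we have $\chi_b(G_\prec)\ge\nu$.
\end{proposition}

\begin{proof}
Take $\lambda:\C\to\pm[p]$ from Lemma~\ref{lem:labels} for a balanced $p$-colouring of $G_\prec$. If $Y'\subseteq Y$ are nonempty vectors, then $\mu_\prec(Y)$ comes first among the members of $\C$ contained in $\mu_\prec(Y)\cup\mu_\prec(Y')$. Hence $\mu_\prec(Y)$ and $\mu_\prec(Y')$ are equal or form a pair represented in $G_\prec$, and their labels are not opposite.

It follows that $Y\mapsto\lambda(\mu_\prec(Y))$ is a simplicial map from the order complex of the nonempty vectors to the boundary of the $p$-dimensional cross-polytope. It commutes with negation, which acts freely on both complexes. They are homeomorphic to $S^{\nu-1}$ and $S^{p-1}$, respectively. The Borsuk--Ulam theorem for free involutions~\cite[Proposition~5.3.2]{MatBook} gives $p\ge\nu$.
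\end{proof}

The converse is detected on sets of nullity two.

\begin{lemma}\label{lem:cycle}
Let $U$ be the union of a modular pair of circuits, and suppose $G_U$ is not balanced. Then $G_U$ is a negative cycle, and \textup{(E)} holds for all $X,X'\in\C$ with $X\ne-X'$ and supports in $U$.
\end{lemma}

\begin{proof}
For each $e\in U$ the set $U\setminus\{e\}$ has nullity one, so exactly one circuit in $U$ avoids $e$. Also, every circuit in $U$ avoids some element of $U$.

Take a negative cycle of $G_U$, of length $\ell$. Choosing the signs of its vertices successively gives $X_0,\ldots,X_\ell\in\C$ such that consecutive sets are compatible and $X_\ell=-X_0$. A position used by all these sets would keep its sign from $X_0$ to $X_\ell$, which is impossible. So for each $e\in U$, the cycle passes through the circuit avoiding $e$. Thus every negative cycle of $G_U$ contains all its vertices. If $\ell\ge3$, a further edge would create a shorter negative cycle. If $\ell=2$, there is no room for a further edge. Hence $G_U$ is this cycle.

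Extend the sequence to all integers by $X_{i+\ell}=-X_i$. A position $e\in U$ is absent from exactly one of any $\ell$ consecutive terms, and keeps its sign between consecutive absences. So there is an integer $j_e$ such that $+e\in X_i$ for $j_e<i<j_e+\ell$. For real $\theta$ put
\[
u(\theta)=\bigl(\sin(\pi(\theta-j_e)/\ell)\bigr)_{e\in U}\in\R^U.
\]
Then $X_i$ is the sign pattern of $u(i)$. By the addition formula, any linear combination of the vectors $u(\theta)$ is a multiple of one of them.

Suppose $X_i\ne-X_{i'}$ and these sets have opposite signs in position $e$. Their supports differ, so $u(i)$ and $u(i')$ are linearly independent. Some combination of them with positive coefficients is therefore nonzero and vanishes in coordinate $e$. It must be a positive multiple of $u(j_e)$ or of $u(j_e+\ell)$. Its sign pattern belongs to $\C$ and is contained in $(X_i\cup X_{i'})\setminus\{e,-e\}$, as (E) requires.
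\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Lemma~\ref{lem:cover} with $U=\varnothing$ gives $\chi_b(G(\C))\le\nu$. If $\C$ is an orientation, equality follows from Proposition~\ref{prop:pulling}.

Conversely, suppose $\chi_b(G(\C))=\nu$, and let $U$ be the union of a modular pair. The vertices outside $G_U$ are covered by $\nu-2$ balanced sets, so $G_U$ is not balanced. By Lemma~\ref{lem:cycle} and Theorem~\ref{thm:modular}, $\C$ is an orientation.

Assume from now on that equality holds. Taking $U$ to be a circuit in Lemma~\ref{lem:cover} shows that every vertex is critical. Consider an edge representing the compatible pair $\{X,X'\}$, and put $U=\ul X\cup\ul{X'}$. If $\nu(U)=2$, then $G_U$ is a cycle by Lemma~\ref{lem:cycle}, and it becomes balanced when the edge is deleted. Together with the $\nu-2$ sets from Lemma~\ref{lem:cover}, this gives a balanced $(\nu-1)$-colouring.

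Otherwise $\nu(U)\ge3$, and the cell of $X\cup X'$ has dimension at least two. By Theorem~\ref{thm:sphere}, there is a vector $Y$ with $X\subsetneq Y\subsetneq X\cup X'$. It contains some $Z\in\C$ other than $X$, and $Z\ne X'$ because $Y\ne X\cup X'$. Choose $\prec$ so that $\ul Z$ comes first. Then $\mu_\prec(X\cup X')=Z$, so $G_\prec$ omits the edge. By Proposition~\ref{prop:pulling}, the edge is not critical.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smallest}]
If a subgraph of $\KS(n,k)$ has no vertex with support $S$, for some $k$-set $S$, then the $n-k$ stars of the positions outside $S$ cover it. So a subgraph that needs $n-k+1$ colours uses every support. If it has $\binom nk$ vertices, it uses each support once.

For a vertex set $V$ using each support once, $\C=V\cup\{-A:A\in V\}$ is a circuit signature of the uniform matroid of rank $k-1$, and $V$ induces a switching of $G(\C)$. This matroid has nullity $n-k+1$, and two of its circuits form a modular pair exactly when their union has $k+1$ elements. Theorem~\ref{thm:matroid} now gives the remaining assertions.
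\end{proof}

\noindent\textbf{Concluding remarks.}
By Corollary~\ref{cor:smallest} and Lemma~\ref{lem:cycle}, the graph $\HSS(n,k)$ has exactly $(k+1)\binom{n}{k+1}$ critical edges. They all belong to $\GS(n,k)$ and account for the term $m=1$ in Proposition~\ref{prop:count}. For $k\ge2$ and $n\ge k+2$ the term $m=2$ is positive. In this range $\HSS(n,k)$ is not edge-critical, and its critical edges alone form a graph with a balanced $(n-k)$-colouring.

By Lemma~\ref{lem:greedy}(a), $\GS(n,k)$ is the graph $G_\prec$ for the alternating orientation and the lexicographic order on supports. Our proof of edge-criticality uses the block structure of alternating sets, and we have not extended it to the other graphs of Corollary~\ref{cor:smallest}. In the related setting of Sperner's lemma, criticality can fail for triangulations of dimension three or more~\cite{KSS}. Does every uniform oriented matroid admit an order $\prec$ for which $G_\prec$ is edge-critical?

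Propositions~\ref{prop:count} and~\ref{prop:sparse} determine the least number of edges in a subgraph of $\KS(n,k)$ with balanced chromatic number $n-k+1$ only up to a factor depending on $k$. Is it attained by $\GS(n,k)$?

\end{document}
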